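\documentclass[12pt]{amsart}
\usepackage{amssymb,dsfont}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fa}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\mathds{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\hL}{\widehat L}
\newcommand{\tO}{\widetilde O}
\newcommand{\dH}{d_{\rm H}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1:}}%
{\hspace*{\fill}$\square$\par\medskip}

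\begin{document}
\title[H\"older continuity of the maximum-entropy inference]
{H\"older continuity of the maximum-entropy inference:
Faces, energy scales and optimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum-entropy inference of $r$ observables on $\C^d$ can be
discontinuous. Rodman, Spitkovsky, Szko{\l}a and Weis showed that its
continuity at a point forces the face function of the set of expected values
to be lower semi-continuous there. We prove that the same hypothesis forces
H\"older estimates for the face function, for the fibers of the expected value
map, and for the inference. On every open set of continuity, boundary points
included, the fibers and the square root of the inference are locally H\"older
continuous with exponent $2^{-\min\{r,d-1\}}$. This exponent is optimal for all
$r$ and $d$. We also find the optimal modulus of continuity of the maximal
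entropy and the optimal growth rate of the Lagrange multipliers.
\end{abstract}
\maketitle

\section{Introduction}

Given the expected values $\alpha$ of $r$ quantum observables on $\C^d$, the
principle of Jaynes \cite{Jaynes} selects the state $\rho^*(\alpha)$ of largest
entropy in the fiber $\Phi(\alpha)$ of all compatible states. The map $\rho^*$
is real analytic in the relative interior of the convex body $L$ of expected
values \cite{Wichmann}. Weis and Knauf \cite{WK} found that it can jump at the
boundary, and Chen et al.\ \cite{Chen} related the jumps to quantum phase
transitions.

Rodman, Spitkovsky, Szko{\l}a and Weis \cite{RSSW} tied this phenomenon to the
convex geometry of $L$. Let $F(\alpha)$ be the face of $L$ having $\alpha$ in
its relative interior. By Thm.~5.6 and Rem.~5.7(1) in \cite{RSSW}, if $\rho^*$
is continuous at $\alpha$ then $F$ and $\dim F$ are lower semi-continuous at
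$\alpha$. The same paper locates the discontinuities for two $3\times3$
observables. For two observables of any size they were later characterized in
terms of eigenvalue curves \cite{Weis2016,SW}. Openness of the restriction of
states to a subalgebra is proved in \cite{Weis2025}.

These results are qualitative. They do not say how an error in the data affects
the inferred state where $\rho^*$ is continuous. The estimates of Tian
\cite{Tian} involve an entropy gap and the Lagrange multipliers, which diverge
at the boundary. For probability distributions, Straszak and Vishnoi \cite{SV}
derived stability up to the boundary from bounds on multipliers. In
semidefinite programming, Sturm \cite{Sturm} proved that $\Phi(\beta)$ lies in a
H\"older neighborhood of $\Phi(\alpha)$; see \cite{DW,Lourenco,NLL} for later
work. His bound holds also at discontinuities. It is one-sided, and its constant
depends on $\alpha$.

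The aim of this article is to show that continuity of $\rho^*$ always comes with
a rate, and to find the optimal rate. Put
\[
m:=\min\{r,d-1\},\qquad \gamma:=2^{1-m}.
\]
In Sec.~\ref{sec:point} we strengthen the conclusion of the theorem of
\cite{RSSW} for quantum state spaces. If $\rho^*$ is continuous at $\alpha$,
then for $\beta$ near $\alpha$ the face $F(\beta)$ contains a face of the same
dimension as $F(\alpha)$ at Hausdorff distance $O(\|\beta-\alpha\|^{2^{-m}})$
from $F(\alpha)$. The fibers and the inference converge at the same rate.

Our main result, Thm.~\ref{thm:main}, is uniform in both points. If $\rho^*$ is
continuous on an open subset $\Omega$ of $L$, then on compact subsets of
$\Omega$ we have
\[
\dH(\Phi(\alpha),\Phi(\beta))
+\big\|\sqrt{\rho^*(\alpha)}-\sqrt{\rho^*(\beta)}\big\|
\leq C\|\alpha-\beta\|^{2^{-m}},
\]
where $\dH$ is the Hausdorff distance. The maximal entropy has the modulus of
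continuity $\ep^\gamma\log(1/\ep)$. In particular, a continuous maximum-entropy
inference is H\"older continuous on all of $L$. The key, proved in
Sec.~\ref{sec:scales}, is that continuity lets us turn an approximate ground
state degeneracy into an exact one at linear cost. Each energy scale of a
Hamiltonian then accounts for one square root, and there are at most $m$ scales.
Sec.~\ref{sec:uniform} deduces the theorem up to one logarithmic factor, which
is removed in Sec.~\ref{sec:log}.

In Sec.~\ref{sec:optimal} we show that all estimates of Thm.~\ref{thm:main} are
optimal for all $r$ and $d$. We do not determine the best exponent of $\rho^*$
itself in the norm, as opposed to that of $\sqrt{\rho^*}$. We show that it lies
between $2^{-m}$ and $2^{1-m}$.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and collects known tools. Hermitian $d\times d$
matrices carry the scalar product $\la a,b\ra=\tr(ab)$, and $\|\cdot\|$ is the
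Hilbert--Schmidt norm. For a projection $p$ let $\cH(p)$ be the space of
hermitian matrices $x=pxp$, and let $\cP(p)$ be the cone of its positive
semi-definite elements. The state space is
$\cM_d=\{\rho\in\cP(\id)\mid\tr\rho=1\}$. We write $x\lesssim y$ if $x\leq Cy$
for a constant $C$, and $x\asymp y$ if also $y\lesssim x$.

Fix hermitian matrices $u_1,\ldots,u_r$, not all scalar. Let $V$ be the real span
of $\id,u_1,\ldots,u_r$ and let $\E$ be the orthogonal projection onto $V$. It
preserves the trace. We identify $L$ with $\E(\cM_d)$. This is an affine change
of coordinates and affects only constants. The closed cone $\hL:=\E(\cP(\id))$
over $L$ is dual, within $V$, to $V_+:=V\cap\cP(\id)$. For $w\in\hL$ put
\[
\Phi(w):=\{x\in\cP(\id)\mid\E(x)=w\}.
\]
Let $P(w)$ be the largest support projection of an element of $\Phi(w)$, and let
$k(w):=\rank P(w)$. For $\alpha\in L$ the state $\rho^*(\alpha)$ maximizes
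$S(\rho)=-\tr(\rho\log\rho)$ on $\Phi(\alpha)$.

For the next statement see Fact~5.1 and Lemma~5.5 in \cite{RSSW} and Thm.~6.6 in
\cite{Rockafellar}.

\begin{fa}[Faces]\label{fa:faces}
The relative interior of $\E(\cP(p))$ is the image of the set of matrices in
$\cP(p)$ with support $p$. The face of $\hL$ having $w$ in its relative interior
is $\E(\cP(P(w)))$, and its pre-image in $\cP(\id)$ is $\cP(P(w))$.
\end{fa}

The following is contained in Thm.~4.9 and Lemma~5.8 of \cite{Weis2014}.

\begin{fa}[Inference]\label{fa:inference}
The map $\rho^*$ is continuous at $\alpha$ if and only if $\E|_{\cM_d}$ is open at
$\rho^*(\alpha)$. The support of $\rho^*(\alpha)$ is $P(\alpha)$.
\end{fa}

We always take logarithms on the support. Differentiating $S$ gives
\begin{equation}\label{eq:stationary}
\la\log\rho^*(\alpha),x\ra=0,\qquad x\in\cH(P(\alpha))\cap\ker\E.
\end{equation}
So for $\beta\in\ri(L)$ there is a unique singular matrix $H=H(\beta)\in V_+$ with
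$\rho^*(\beta)=e^{-H}/\tr e^{-H}$. It encodes the Lagrange multipliers and is
continuous in $\beta$ \cite{Wichmann}.

The {\em Hellinger distance} of two states is
$h(\rho,\sigma):=\|\sqrt\rho-\sqrt\sigma\|$. It satisfies
$\|\rho-\sigma\|\leq2h(\rho,\sigma)$.

\begin{fa}[Matrix estimates]\label{fa:matrix}~
\begin{enumerate}
\item If $a,b$ are hermitian and $g$ has Lipschitz constant $c$, then
$\|g(a)-g(b)\|\leq c\|a-b\|$.
\item States with equal support satisfy
$4h(\rho,\sigma)^2\leq\la\log\rho-\log\sigma,\rho-\sigma\ra$.
\item A state $\sigma$ and a projection $p$ satisfy
$\|\sigma-p\sigma p\|\leq2\la\sigma,\id-p\ra^{1/2}$.
\item Fix a non-zero $v\succeq0$ with kernel projection $p$. Let $\theta>0$, let
$R$ be hermitian, and let $\|R\|/\theta\to0$. Then $\theta v+R$ has $\rank p$
eigenvalues of size $O(\|R\|)$, and the others are $\asymp\theta$. The spectral
projection $Q$ of the first group satisfies
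\[
Q=p+O(\|R\|/\theta),\qquad(\theta v+R)Q=pRp+O(\|R\|^2/\theta).
\]
\end{enumerate}
\end{fa}

Parts (1) and (2) reduce to their scalar versions on expanding in eigenbases of
the two matrices. Part (3) follows from
$\sigma-p\sigma p=(\id-p)\sigma+p\sigma(\id-p)$. Part (4) is first order
perturbation theory, see Sec.~II.2 in \cite{Kato}.

\begin{defn}
A {\em chain} of length $s$ is a sequence of non-zero projections
$\id=p_0>p_1>\cdots>p_s$ for which there are $v_1,\ldots,v_s\in V$ such that
$p_{j-1}v_jp_{j-1}$ is positive semi-definite with support $p_{j-1}-p_j$.
\end{defn}

Chains come from the facial reduction of Borwein and Wolkowicz \cite{BW}.
Part (3) of the next lemma is Sturm's estimate \cite{Sturm}. We include the
short proofs.

\begin{lem}\label{lem:chain}~
\begin{enumerate}
\item In a chain, $p_jv_ip_j=0$ holds for $i\leq j$, and the matrices
$p_j$, $p_jv_{j+1}p_j,\ldots,p_jv_sp_j$ are linearly independent. Hence $s\leq m$.
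\item For each $\alpha\in L$ some chain ends in $P(\alpha)$.
\item If such a chain has length $s$, then
$\la\sigma,\id-P(\alpha)\ra\lesssim\|\beta-\alpha\|^{2^{1-s}}$ for all $\beta\in L$
and $\sigma\in\Phi(\beta)$.
\item There are at most countably many chains of length $r$.
\end{enumerate}
\end{lem}
\begin{pf}
(1) The first claim is clear. For the second, compress a vanishing linear
combination successively by $p_s,p_{s-1},\ldots,p_j$. The case $j=0$ gives
$s\leq r$, and the ranks give $s\leq d-1$.

(2) If $p_{j-1}>P(\alpha)$, then $\alpha$ is a relative boundary point of
$\E(\cP(p_{j-1}))$. A supporting hyperplane gives $v_j\in V$ with
$0\neq p_{j-1}v_jp_{j-1}\succeq0$ and $\la v_j,\alpha\ra=0$. This defines
$p_j\geq P(\alpha)$.

(3) Put $\mu_j=\la\sigma,\id-p_j\ra$, so $\mu_0=0$. Since
$\la\sigma,v_j\ra=\la\beta-\alpha,v_j\ra$, Fact~\ref{fa:matrix}(3) gives
\[
\mu_j\lesssim\mu_{j-1}+\la\sigma,p_{j-1}v_jp_{j-1}\ra
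\lesssim\|\beta-\alpha\|+\sqrt{\mu_{j-1}}.
\]

(4) By induction, $\E(\cP(p_j))$ is a proper face of $\E(\cP(p_{j-1}))$ with
pre-image $\cP(p_j)$. So it determines $p_j$. If $s=r$, each of these faces has
codimension one in its predecessor. A convex set has at most countably many
faces of codimension one, because their relative interiors are disjoint open
subsets of its relative boundary.
\end{pf}

The least length $s(\alpha)\leq m$ of a chain ending in $P(\alpha)$ is the
{\em singularity degree} of $\alpha$.

\section{The Face Function at a Point of Continuity}\label{sec:point}

We prove that at each point the inference is either discontinuous or H\"older
continuous. In this section $\alpha\in L$ is fixed, constants may depend on
$\alpha$, and $\beta\in L$ tends to $\alpha$. We put
\[
p:=P(\alpha),\qquad k:=k(\alpha),\qquad
\delta:=\|\beta-\alpha\|^{2^{-s(\alpha)}}.
\]
The idea is to subtract from $\beta$ as much as possible from outside $p$. The
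remainder lies in a slightly rotated copy of the face of $\alpha$. For a unitary
$U$ define $A_U:\cH(p)\to V$ by $A_U(x)=\E(UxU^*)$, and put $A:=A_{\id}$.

\begin{lem}\label{lem:peel}
Suppose that $k(\beta)\geq k$ for all $\beta\in L$ near $\alpha$. Then for $\beta$
near $\alpha$ there are $w\in\hL$, $\tau\succeq0$ and a unitary $U$ with
\[
\beta=w+\E(\tau),\quad\tau=O(\delta^2),\quad U=\id+O(\delta),\quad P(w)=UpU^*.
\]
The maps $A_U$ and $A$ have equal rank, and every $z$ in the range of $A_U$ has a
pre-image of norm $O(\|z\|)$.
\end{lem}
\begin{pf}
By homogeneity there is $c>0$ such that $k(w')\geq k$ for all $w'\in\hL$ with
$\|w'-\alpha\|\leq2c$. In the compact set of all $\tau\in\cP(\id-p)$ with
$w:=\beta-\E(\tau)\in\hL$, choose $\tau$ of maximal trace. For $x\in\Phi(w)$ we
have $x+\tau\in\Phi(\beta)$, so Lemma~\ref{lem:chain}(3) gives
\begin{equation}\label{eq:leak}
\tr\tau+\la x,\id-p\ra=O(\delta^2).
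\end{equation}
In particular $w=\alpha+O(\delta)$, and we may assume $\|w-\alpha\|\leq c$.

Let $p':=P(w)$. If a non-zero vector $y$ were in the range of $p'$ and in the
kernel of $p$, we could add a small multiple of $yy^*$ to $\tau$. Hence
$\rank p'\leq k$, and equality holds by the choice of $c$.

By Fact~\ref{fa:faces}, each relative boundary point $w'$ of the face
$\E(\cP(p'))$ has $k(w')<k$, so $\|w'-w\|>c$. The face therefore contains the ball
$B$ of radius $c$ about $w$ in its linear span. As $w-cd^{-1/2}\E(p')\in B$, some
$x\in\Phi(w)$ satisfies $x\succeq cd^{-1/2}p'$. Now (\ref{eq:leak}) yields
\[
\|p'-p\|^2=2\la p',\id-p\ra=O(\delta^2).
\]
Let $U$ be the unitary polar factor of $p'p+(\id-p')(\id-p)$. Then $p'=UpU^*$ and
$U=\id+O(\delta)$.

Every point of $B$ is the image under $A_U$ of a positive semi-definite matrix of
bounded trace. Taking differences proves the claim on pre-images. So the
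non-zero singular values of $A_U$ are bounded away from zero. Since
$A_U=A+O(\delta)$, the ranks agree.
\end{pf}

\begin{thm}\label{thm:point}
The following statements are equivalent.
\begin{enumerate}
\item The inference $\rho^*$ is continuous at $\alpha$.
\item We have $k(\beta)\geq k(\alpha)$ for all $\beta\in L$ near $\alpha$.
\item We have $\dH(\Phi(\beta),\Phi(\alpha))=O(\delta)$.
\item We have $h(\rho^*(\beta),\rho^*(\alpha))=O(\delta)$.
\end{enumerate}
If they hold, then for $\beta$ near $\alpha$ the face $F(\beta)$ has a face $F'$
with
\[
\dim F'=\dim F(\alpha),\qquad\dH(F',F(\alpha))=O(\delta).
\]
\end{thm}
\begin{pf}
Fact~\ref{fa:inference} gives (3)$\Rightarrow$(1)$\Rightarrow$(2), and
(4)$\Rightarrow$(1) is clear. Assume (2). We use Lemma~\ref{lem:peel} and put
$p'=UpU^*$. Since $p'\leq P(\beta)$, the face $F':=\E(\cP(p')\cap\cM_d)$ has the
stated properties. Let $\rho_0:=\rho^*(\alpha)$ and fix $c_0>0$ with
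$\rho_0\succeq c_0p$.

We prove (3). For every $x\in\Phi(\alpha)$ the vector $w-A_U(x)=O(\delta)$ lies in
the range of $A_U$. So $A_U(x+y)=w$ for some $y\in\cH(p)$ with
$\|y\|\leq C\delta$, where $C$ is independent of $x$. Given
$\rho_1\in\Phi(\alpha)$, apply this to $x=(1-\lambda)\rho_1+\lambda\rho_0$ with
$\lambda=C\delta/c_0$. Then $x+y\succeq0$ and
\begin{equation}\label{eq:lift}
\sigma:=U(x+y)U^*+\tau\in\Phi(\beta),\qquad\sigma=\rho_1+O(\delta).
\end{equation}
Conversely, any $\sigma\in\Phi(\beta)$ satisfies $p\sigma p=\sigma+O(\delta)$ by
Lemma~\ref{lem:chain}(3) and Fact~\ref{fa:matrix}(3). A correction of size
$O(\delta)$ in $\cH(p)$ moves $p\sigma p$ into $A^{-1}(\alpha)$. Mixing in
$\rho_0$ with weight $O(\delta)$ restores positivity. This proves (3), and hence
(1).

We prove (4). Let $\rho:=\rho^*(\beta)$. Choose $\rho_1\in\Phi(\alpha)$ with
$\rho_1=\rho+O(\delta)$ and define $\sigma$ by (\ref{eq:lift}). By (1), both
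$\rho$ and $\rho_1$ tend to $\rho_0$. So eventually $\rho_1\succeq c_0p/2$ and
$\sigma\succeq c_0p'/4$, and the $k$ largest eigenvalues of $\rho$ exceed $c_0/2$.
The other eigenvalues add up to at most $\la\rho,\id-p\ra=O(\delta^2)$.

Let $g$ be a Lipschitz function which equals $0$ on $[0,c_0/4]$ and $-\log$ on
$[c_0/2,1]$. Then
\[
-\log\rho=g(\rho)+R,\qquad R\succeq0,\qquad
\la R,\rho\ra=O(\delta^2\log(1/\delta)).
\]
Equation (\ref{eq:stationary}) at $\beta$, applied to $\sigma-\rho=O(\delta)$,
shows $\la R,\sigma\ra=O(\delta)$. Therefore $\la R,p'\ra=O(\delta)$.

Put $y:=\rho_1-\rho_0\in\ker A$. Since $A_U(y)=O(\delta\|y\|)$,
Lemma~\ref{lem:peel} provides $z\in\cH(p')\cap\ker\E$ with $z=y+O(\delta\|y\|)$.
By (\ref{eq:stationary}) and Fact~\ref{fa:matrix}(1),
\[
0=\la g(\rho)+R,z\ra=-\la\log\rho_1,y\ra+O(\delta\|y\|).
\]
Also $\la\log\rho_0,y\ra=0$. So Fact~\ref{fa:matrix}(2) gives
$\|y\|^2\lesssim\delta\|y\|$, whence $\rho=\rho_0+O(\delta)$. Finally, let $g_1$ be
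a Lipschitz function which equals $0$ on $[0,c_0/4]$ and the square root on
$[c_0/2,1]$. Then $\sqrt\rho=g_1(\rho)+O(\delta)=\sqrt{\rho_0}+O(\delta)$.
\end{pf}

\begin{rem}\label{rem:prior}~
\begin{enumerate}
\item For hermitian $a$, let $\rho_a^*(\alpha)$ maximize $S(\rho)+\la a,\rho\ra$ on
$\Phi(\alpha)$. This is the inference with the prior state $e^a/\tr e^a$.
Fact~\ref{fa:inference} holds for $\rho_a^*$ as well \cite{Weis2014}, and
(\ref{eq:stationary}) holds for $\log\rho_a^*-a$. Adding $a$ to $g(\rho)$ in the
above applications of (\ref{eq:stationary}) proves Thm.~\ref{thm:point} for every
prior.
\item Thm.~5.6 in \cite{RSSW} covers all stable convex bodies, among them all planar
ones. In that generality the fibers obey no H\"older estimate. It suffices to
project a planar body with an infinitely flat exposed point onto its normal line.
\end{enumerate}
\end{rem}

\section{Energy Scales}\label{sec:scales}

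The constants of Sec.~\ref{sec:point} depend on a chain and on the smallest
positive eigenvalue of $\rho^*(\alpha)$, so they give no uniform bound. We now
estimate Hamiltonians instead of states. In
Secs.~\ref{sec:scales}--\ref{sec:log}, $\Omega$ is a subset of $L$ which is open
in $L$ and on which $\rho^*$ is continuous. We measure the depth of $\beta\in L$ by
\[
t(\beta):=\max\{\lambda\geq0\mid\beta-\lambda\id/d\in\hL\}.
\]
This concave function is comparable to the distance from the relative boundary
of $L$. By definition,
\begin{equation}\label{eq:depth}
\la G,\beta\ra\geq t(\beta)\tr(G)/d,\qquad G\in V_+.
\end{equation}

We work with sequences and suppress their index. Constants may depend on the
sequence, and statements are meant for large indices.

\begin{defn}
A sequence of triples $(H,\rho,\ep)$ with $H\in V_+$ and $\rho\in\cM_d$ is
{\em admissible} if $\E(\rho)$ converges to a point of $\Omega$ and
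\[
\la H^2,\rho\ra=O(1),\qquad0<\ep\leq t(\E(\rho)),\qquad\ep\to0.
\]
\end{defn}

Passing to a subsequence, we group the eigenvalues of $H$ by their order of
growth. We obtain $q\geq0$ and spectral projections $\id=P_0>\cdots>P_q$ of $H$
with the following properties, where $\Lambda_{j+1}$ denotes the largest
eigenvalue of $HP_j$.
\begin{itemize}
\item For $1\leq j\leq q$ the eigenvalues of $H$ on $P_{j-1}-P_j$ are
$\asymp\Lambda_j$, and we have $\Lambda_j\to\infty$ and $\Lambda_{j+1}=o(\Lambda_j)$.
\item We have $\Lambda_{q+1}=O(1)$.
\end{itemize}
Here $P_q\neq0$ because $\la H^2,\rho\ra$ is bounded. We may assume $P_j\to p_j$
and $\rho\to\rho_\infty$. Then $\rho_\infty$ is supported in $p_q$.

The next lemma is where continuity enters. Its proof is a variational argument
in the manner of Br{\o}ndsted and Rockafellar \cite{BR}.

\begin{lem}[Exact degeneracies]\label{lem:gap}
For $1\leq j\leq q$ there is $G_j\in V_+$ with $G_j=H+O(\Lambda_{j+1})$ whose
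non-zero eigenvalues are $\gtrsim\Lambda_j$. Moreover,
\begin{equation}\label{eq:second-order}
\|P_jG_jP_j\|\lesssim\Lambda_{j+1}^2/\Lambda_j,\qquad
\la G_j,\rho\ra\lesssim(1+\Lambda_{j+1})^2/\Lambda_j.
\end{equation}
\end{lem}
\begin{pf}
Let $k=\rank p_j$. Fix $\kappa\in(0,1)$ so small that
$\sigma:=(1-\kappa)\rho_\infty+\kappa p_j/k$ satisfies $\E(\sigma)\in\Omega$. As
$\sigma$ has rank $k$, Thm.~\ref{thm:point} gives $c>0$ such that $k(w)\geq k$ for
all $w\in\hL$ with $\|w-\E(\sigma)\|\leq2c$. The points $w_0:=\E(P_j\sigma P_j)$
tend to $\E(\sigma)$ and satisfy $\la H,w_0\ra\leq\Lambda_{j+1}$.

If $\Lambda_{j+1}=0$ we take $G_j=H$. Otherwise put $\mu=\Lambda_{j+1}/c^2$.
Moreau's decomposition \cite{Moreau} with respect to the mutually polar cones $V_+$
and $-\hL$ gives
\[
H-\mu w_0=G_j-\mu w,\qquad G_j\in V_+,\quad w\in\hL,\quad\la G_j,w\ra=0.
\]
It follows that
\[
\mu\|w-w_0\|^2=\la G_j-H,w-w_0\ra
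=\la H,w_0\ra-\la G_j,w_0\ra-\la H,w\ra\leq\Lambda_{j+1}.
\]
So $\|w-w_0\|\leq c$ and $\|G_j-H\|\leq\Lambda_{j+1}/c$. The first inequality gives
$k(w)\geq k$. Since $G_jP(w)=0$, the matrix $G_j$ has at least $k$ zero
eigenvalues. By Weyl's inequality its $d-k$ largest eigenvalues are
$\gtrsim\Lambda_j$.

Thus $G_j\preceq CG_j^2/\Lambda_j$, and every matrix $X$ satisfies
\[
\tr(X^*G_jX)\lesssim(\|HX\|+\Lambda_{j+1}\|X\|)^2/\Lambda_j.
\]
The choices $X=P_j$ and $X=\sqrt\rho$ prove (\ref{eq:second-order}).
\end{pf}

We put
\[
\eta:=\ep\Lambda_1,\qquad y_j:=\eta/\Lambda_j\quad(1\leq j\leq q),\qquad
y_{q+1}:=\eta.
\]
Up to a constant, $\eta$ bounds the change of the mean energy when the expected
values move by $\ep$.

\begin{pro}\label{pro:scales}
After passing to a subsequence the following holds.
\begin{enumerate}
\item The projections $p_0>\cdots>p_q$ form a chain, with
$p_{j-1}v_jp_{j-1}=\lim HP_{j-1}/\Lambda_j$. Hence $q\leq m$.
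\item If $q=m$ and the matrices $H$ are singular, then $\Lambda_{m+1}=0$.
\item We have $y_{j+1}^2\lesssim y_j$ for $1\leq j\leq q$, and
$y_j\lesssim\ep^{2^{1-j}}$ for $1\leq j\leq q+1$. In particular
$\eta\lesssim\ep^{2^{-q}}$.
\end{enumerate}
\end{pro}
\begin{pf}
(1) Put $G_0=0$. The sequence $(H-G_{j-1})/\Lambda_j$ is bounded, so we may assume
that it converges to some $v_j\in V$. By (\ref{eq:second-order}) we have
$p_{j-1}v_jp_{j-1}=\lim HP_{j-1}/\Lambda_j$. This matrix is positive semi-definite
with support $p_{j-1}-p_j$.

(2) Suppose $\Lambda_{m+1}>0$ along a subsequence. The same construction with
$j=m+1$ gives $v_{m+1}\in V$ whose compression by $p_m$ is positive semi-definite
and non-zero. This compression is singular on the range of $p_m$ because $H$ is
singular. We get a chain of length $m+1$, which is impossible.

(3) By (\ref{eq:depth}) and (\ref{eq:second-order}),
\[
\eta\lesssim\ep\tr G_j\lesssim\la G_j,\rho\ra
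\lesssim(1+\Lambda_{j+1})^2/\Lambda_j.
\]
Multiplication by $\eta/(1+\Lambda_{j+1})^2$ gives $y_{j+1}^2\lesssim y_j$. The
rest follows from $y_1\lesssim\ep$.
\end{pf}

\section{Uniform H\"older Continuity}\label{sec:uniform}

We turn to the main result. Recall that $\gamma/2=2^{-m}$.

\begin{thm}\label{thm:main}
Let $\rho^*$ be continuous on the open subset $\Omega$ of $L$ and let
$K\subset\Omega$ be compact. There is a constant $C$ such that for all distinct
$\alpha,\beta\in K$, with $\ep=\|\alpha-\beta\|$, we have
\begin{enumerate}
\item $\dH(\Phi(\alpha),\Phi(\beta))\leq C\ep^{\gamma/2}$,
\item $h(\rho^*(\alpha),\rho^*(\beta))\leq C\ep^{\gamma/2}$,
\item $|S(\rho^*(\alpha))-S(\rho^*(\beta))|\leq C\ep^\gamma\log(2/\ep)$.
\end{enumerate}
For all $\beta\in K\cap\ri(L)$ we have
\begin{enumerate}
\item[(4)] $\|H(\beta)\|\leq C\,t(\beta)^{\gamma-1}\log(2/t(\beta))$.
\end{enumerate}
\end{thm}

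We begin with a reduction. Call $\beta,\beta'\in L$ an {\em $\ep$-pair} if
\[
\|\beta-\beta'\|\leq\ep\leq\min\{t(\beta),t(\beta')\}.
\]
Put $\beta_\lambda:=(1-\lambda)\beta+\lambda\id/d$. If $\ep=\|\alpha-\beta\|$ is
small, then $\alpha_\ep,\beta_\ep$ is an $\ep$-pair. Further,
$\alpha_\lambda,\alpha_{2\lambda}$ and $\beta_\lambda,\beta_{2\lambda}$ are
$\lambda$-pairs for $\lambda=\ep/2,\ep/4,\ldots$. All these points lie in a fixed
compact subset of $\Omega$. The maps in (1)--(3) are continuous on $\Omega$ by
Thm.~\ref{thm:point}. Summing over $\lambda$, we see that it suffices to prove
(1)--(3) for $\ep$-pairs in compact subsets of $\Omega$.

The left-hand sides are bounded. So if an estimate fails, then the quotient of
its two sides diverges along a sequence of $\ep$-pairs which converges to a point
of $\Omega$, with $\ep\to0$. It is therefore enough to prove the estimates along a
subsequence of each such sequence.

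\medskip
\begin{pf}[Proof of Thm.~\ref{thm:main}, parts (1), (3) and (4)]
The Hausdorff distance of convex bodies is the uniform distance of their support
functions. After interchanging $\beta$ and $\beta'$ if necessary, there is a
hermitian $a$ of norm one with
\[
\dH(\Phi(\beta),\Phi(\beta'))
=\max_{\Phi(\beta')}\la a,\cdot\ra-\max_{\Phi(\beta)}\la a,\cdot\ra.
\]
As $\Phi(\beta)$ contains a positive definite matrix, semidefinite duality gives
$H\in V$ and a maximizer $\rho\in\Phi(\beta)$ with $H\succeq a+\id$ and
$(H-a-\id)\rho=0$. Then $H\in V_+$ and $\la H^2,\rho\ra\leq4$, so $(H,\rho,\ep)$ is
admissible. The above difference is at most
$\la H,\beta'-\beta\ra\lesssim\eta$. By Prop.~\ref{pro:scales} we have
$\eta\lesssim\ep^{2^{-m}}$, which proves (1).

From now on let $H=H(\beta)$ and $\rho=\rho^*(\beta)$. Primes refer to $\beta'$.
The sequence $(H,\rho,\ep)$ is admissible because $\tr e^{-H}\geq1$ and $x^2e^{-x}$
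is bounded for $x\geq0$. If $q<m$, then $\eta\lesssim\ep^\gamma$. If $q=m$, put
$\ell:=\Lambda_m$. By Prop.~\ref{pro:scales}(2) all non-zero eigenvalues of $H$ are
$\gtrsim\ell$. So (\ref{eq:depth}) gives
$\ep\leq\eta\lesssim\la H,\rho\ra\lesssim e^{-c\ell}$ for some $c>0$. Thus
\begin{equation}\label{eq:ell}
\ell\lesssim\log(1/\ep),\qquad\eta=\ell y_m\lesssim\ell\ep^\gamma.
\end{equation}
In both cases $\eta\lesssim\ep^\gamma\log(1/\ep)$. The choice $\ep=t(\beta)$ proves
(4), as $H$ is bounded where $t$ is bounded away from zero. Concavity of $S$ gives
$S(\rho')-S(\rho)\leq\la H,\beta'-\beta\ra\lesssim\eta$. By symmetry this proves (3).
\end{pf}

Fact~\ref{fa:matrix}(2) shows that every $\ep$-pair satisfies
\begin{equation}\label{eq:rough}
h(\rho,\rho')^2\leq\la H-H',\beta'-\beta\ra\leq\sqrt d\,(\eta+\eta').
\end{equation}
This passage from multipliers to stability follows the pattern of \cite{SV}. It
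proves (2) up to a factor $\sqrt{\log(1/\ep)}$, which the next section removes.

For two observables $\rho^*$ has finitely many discontinuities \cite{Weis2016}, so
the set of points of continuity is open. Thm.~\ref{thm:main} therefore adds a rate
to the openness results in Thms.~7.3 and~8.1 of \cite{RSSW}.

\begin{cor}
For two observables, $\Phi$ and $\sqrt{\rho^*}$ are locally H\"older continuous with
exponent $1/4$ on the numerical range $L$, except at the finitely many
discontinuities of $\rho^*$.
\end{cor}

\section{Removal of the Logarithm}\label{sec:log}

We prove Thm.~\ref{thm:main}(2). The logarithm can only occur when all $m$ energy
scales are present, and this situation is rigid. We write $\tO(x)$ for
$O(x\log^N(1/\ep))$ with some constant $N$.

Call an admissible sequence $(H(\beta),\rho^*(\beta),\ep)$ {\em critical} if
$\eta/\ep^\gamma\to\infty$. After passing to a subsequence we then have $q=m$,
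$\Lambda_{m+1}=0$, $\ell=\Lambda_m\to\infty$ and (\ref{eq:ell}). Moreover
$y_m\geq\ep^\gamma/\ell$. So Prop.~\ref{pro:scales}(3) shows that $y_j$ equals
$\ep^{2^{1-j}}$ up to logarithmic factors for $j\leq m$. Consequently
\begin{equation}\label{eq:tight}
\frac1{\Lambda_j}\leq\frac{\Lambda_{j+1}}{\Lambda_j}
\leq\frac{\Lambda_{j+1}^2}{\Lambda_j}=\frac{\eta\,y_j}{y_{j+1}^2}
=\tO(\ep^\gamma),\qquad1\leq j<m.
\end{equation}
Hence $P:=P_{m-1}$ is the spectral projection of $H$ for $[0,\ep^{-\gamma/2}]$, the
number $\ep^{-\gamma/2}$ is not an eigenvalue, and
\begin{equation}\label{eq:tail}
(\id+H)e^{-H/2}(\id-P)=O(\ep).
\end{equation}

\begin{lem}\label{lem:rigid}
Let $m=r$. For a critical sequence as above put $p:=p_{r-1}$ and
$M:=pv_rp=\lim HP/\ell$. Then
\[
P=p+\tO(\ep^\gamma),\qquad HP=\ell M+\tO(\ep^\gamma).
\]
The pair $(p,M)$ belongs to a countable set which depends only on $V$.
\end{lem}
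\begin{pf}
By Lemma~\ref{lem:chain}(1) the matrices $\id,v_1,\ldots,v_r$ form a basis of $V$.
Write $H=\theta_0\id+\sum_{i=1}^r\theta_iv_i$. We show for $0\leq j<r$ that
\begin{equation}\label{eq:induction}
P_j=p_j+\tO(\ep^\gamma),\qquad HP_j=p_jHp_j+\tO(\ep^\gamma).
\end{equation}
This is trivial for $j=0$. Assume it for $j-1$ and write
$B:=p_{j-1}Hp_{j-1}=\theta_jv+R$, where
\[
v=p_{j-1}v_jp_{j-1},\qquad
R=p_{j-1}\Big(\theta_0\id+\sum_{i>j}\theta_iv_i\Big)p_{j-1}.
\]
We have $B/\Lambda_j\to v$. The linear independence in Lemma~\ref{lem:chain}(1),
used at $j-1$ and at $j$, gives
\[
\theta_j/\Lambda_j\to1,\qquad R=o(\Lambda_j),\qquad
\|R\|\lesssim\|p_jRp_j\|=\|p_jHp_j\|.
\]
Fact~\ref{fa:matrix}(4), applied on the range of $p_{j-1}$, yields a spectral
projection $Q$ of $B$ with
\[
Q=p_j+O(\|R\|/\Lambda_j),\qquad BQ=p_jHp_j+O(\|R\|^2/\Lambda_j).
\]
Let $\chi$ be a Lipschitz function which equals one near zero and has sufficiently
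small support. The functions $\chi(x/\Lambda_j)$ and $x\chi(x/\Lambda_j)$ have
bounded Lipschitz constants. We apply them to both sides of
$HP_{j-1}=B+\tO(\ep^\gamma)$ and use $P_{j-1}=p_{j-1}+\tO(\ep^\gamma)$. This gives
\[
P_j=Q+\tO(\ep^\gamma),\qquad HP_j=BQ+\tO(\ep^\gamma).
\]
Thus $\|R\|\lesssim\Lambda_{j+1}+o(\|R\|)$, that is $R=O(\Lambda_{j+1})$. Now
(\ref{eq:tight}) proves (\ref{eq:induction}).

For $j=r-1$ we get $HP=\theta_0p+\theta_rM+\tO(\ep^\gamma)$, with
$\theta_r/\ell\to1$. The extreme eigenvalues of $H$ on the range of $P$ are $0$ and
$\ell$. Those of $M$ on the range of $p$ are $0$ and $1$. A unitary
$\id+\tO(\ep^\gamma)$ maps one range onto the other, and $\ell=\tO(1)$. So
$\theta_0$ and $\theta_r-\ell$ are $\tO(\ep^\gamma)$.

Finally, $pVp$ is spanned by $p$ and $M$. So $M$ is its only positive
semi-definite element with support $p-p_r$ and largest eigenvalue one.
Countability follows from Lemma~\ref{lem:chain}(4).
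\end{pf}

\begin{pf}[Proof of Thm.~\ref{thm:main}, part (2)]
Suppose that $T:=h(\rho,\rho')^2/\ep^\gamma$ tends to infinity along a sequence of
$\ep$-pairs as in Sec.~\ref{sec:uniform}. By concavity of $t$, any two points of
the segment $[\beta,\beta']$ form an $\ep$-pair. Let $Z$ be the closed set of
points of the segment at which $\eta\leq\sqrt T\ep^\gamma$. By (\ref{eq:rough}), the
$h$-diameter of $\rho^*(Z)$ is $o(h(\rho,\rho'))$.

If $Z\neq\emptyset$, consider the two segments joining $\beta$ and $\beta'$ to their
nearest points in $Z$. The endpoints of one of them have images at $h$-distance at
least $h(\rho,\rho')/3$, and we replace $[\beta,\beta']$ by it. So we may assume
that $\eta/\ep^\gamma\to\infty$ uniformly on the segment. Then every sequence of
points chosen from the segments is critical. By (\ref{eq:ell}),
\begin{equation}\label{eq:energy}
\la H/\ell,\rho'-\rho\ra\lesssim\ep^\gamma,
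\end{equation}
and the same holds with $\beta$ and $\beta'$ interchanged. We reach a contradiction
by showing $h(\rho,\rho')^2\lesssim\ep^\gamma$.

\smallskip
{\em The case $m=d-1$.} Here $P_m=xx^*$ and $P=xx^*+zz^*$ for orthonormal vectors
$x,z$ with $Hx=0$ and $Hz=\ell z$. Let $1-\nu$ be the largest eigenvalue of $\rho$.
Then $\nu\to0$, and (\ref{eq:tail}) gives
\[
\sqrt\rho=\sqrt{1-\nu}\,xx^*+\sqrt\nu\,zz^*+O(\ep),\qquad
\la H/\ell,\rho\ra\leq\nu+O(\ep).
\]
We may assume $\nu\leq\nu'$. Put $\theta:=1-|x^*x'|^2$. We have
\[
H/\ell\succeq(\id-xx^*)+(\id-P),\qquad
\la\id-xx^*,\rho'\ra\geq\nu'+\theta(1-2\nu').
\]
So (\ref{eq:energy}) shows that the three non-negative numbers $\nu'-\nu$, $\theta$
and $\la\id-P,\rho'\ra$ are $O(\ep^\gamma)$. Since $|x^*z'|^2\leq\theta$, also
\[
\nu'(1-|z^*z'|^2)\leq\theta+\la\id-P,\rho'\ra+O(\ep)\lesssim\ep^\gamma.
\]
Comparing the expansions of $\sqrt\rho$ and $\sqrt{\rho'}$ gives the claim.

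\smallskip
{\em The case $m=r$.} We first show that both endpoints yield the same pair $(p,M)$
in Lemma~\ref{lem:rigid}. For large indices, at no point of the segment is
$\ep^{-\gamma/2}$ an eigenvalue of $H$, and at every point $H$ has a non-zero
eigenvalue below $\ep^{-\gamma/2}$. Indeed, exceptional points would form a critical
sequence without these properties. So $(P,HP/\ell)$ varies continuously along the
segment. If its limits at the two endpoints had distance $D>0$, then for each
$D'\in(0,D)$ some critical sequence would have a limit at distance $D'$ from the
first of them. This contradicts the countability in Lemma~\ref{lem:rigid}.

Define
\[
\psi(x):=pe^{-xM/2}/\|pe^{-xM/2}\|,\qquad f(x):=\|\sqrt M\,\psi(x)\|.
\]
Lemma~\ref{lem:rigid}, Fact~\ref{fa:matrix}(1) and (\ref{eq:tail}) give
\begin{equation}\label{eq:psi}
\sqrt\rho=\psi(\ell)+\tO(\ep^\gamma),\qquad
\sqrt{\rho'}=\psi(\ell')+\tO(\ep^\gamma).
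\end{equation}
We may assume $\ell'\leq\ell$. From (\ref{eq:rough}) we know
$\rho'-\rho=\tO(\ep^{\gamma/2})$. Hence, by Lemma~\ref{lem:rigid}, (\ref{eq:tail})
and (\ref{eq:energy}),
\begin{align*}
\la M,\rho'-\rho\ra&=\la HP/\ell,\rho'-\rho\ra+\tO(\ep^{3\gamma/2})\\
&\leq\la H/\ell,\rho'-\rho\ra+O(\ep)+\tO(\ep^{3\gamma/2})\lesssim\ep^\gamma.
\end{align*}
As $\la M,\rho\ra=\|\sqrt M\sqrt\rho\|^2$, this and (\ref{eq:psi}) give
$f(\ell')-f(\ell)\lesssim\ep^{\gamma/2}$. Let $\mu$ be the smallest positive
eigenvalue of $M$. Differentiating in an eigenbasis of $M$ shows
\[
\|d\psi/dx\|\lesssim e^{-\mu x/2}\lesssim-df/dx
\]
for large $x$. Therefore
$\|\psi(\ell)-\psi(\ell')\|\lesssim f(\ell')-f(\ell)\lesssim\ep^{\gamma/2}$, and
(\ref{eq:psi}) completes the proof.
\end{pf}

\section{Optimality of the Exponents}\label{sec:optimal}

We show that no estimate of Thm.~\ref{thm:main} can be improved. The examples use
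repeated square roots, as does Sturm's example for his error bound
\cite{Sturm,DW}. The additional task is to make the inference continuous. We use the
coordinates $b_j=\la u_j,\rho\ra$ on $L$.

\begin{ex}[All $r\geq1$ and $d\geq2$]\label{ex:chain}
Let $e_0,\ldots,e_{d-1}$ be an orthonormal basis. For $1\leq j<m$ put $f_j=e_0+e_j$
and $N_j=f_jf_j^*$. For the other indices put $f_j=e_j$. Let $N_m$ be the projection
onto the span of $e_m,\ldots,e_{d-1}$. We take
\[
u_1=N_1,\qquad u_j=N_j-e_0f_{j-1}^*-f_{j-1}e_0^*\quad(2\leq j\leq m),
\]
and $u_j=0$ for $j>m$. Then $u_1+\cdots+u_m=\id-me_0e_0^*$. So
$a_0:=e_0^*\rho e_0=(1-b_1-\cdots-b_m)/m$ is a function on $L$. Let
$\Omega:=\{a_0>0\}$.

{\em Continuity on $\Omega$.} As the $f_j$ form a basis, a matrix $\rho\succeq0$
is specified by the Gram matrix of the vectors $\xi_j=\sqrt\rho f_j$. This Gram
matrix is arbitrary and has the same rank as $\rho$. Put $n_j=\|\xi_j\|^2$ for
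$1\leq j<m$ and $n_m=\sum_{i\geq m}\|\xi_i\|^2$. The fiber of $b$ is defined by
\[
\|\xi_0\|^2=a_0,\qquad n_1=b_1,\qquad
n_j=b_j+2\operatorname{Re}(\xi_0^*\xi_{j-1}).
\]
Define $a_1=b_1$ and $a_j=b_j+2\sqrt{a_0a_{j-1}}$. By induction $0\leq n_j\leq a_j$,
so the $a_j$ are continuous functions on $L$. For $b\in\Omega$ let $J$ be the largest
index with $a_J=0$, and let $J=0$ if there is none.

If $J\geq1$ then $n_J=a_J=0$. Downward induction with the equality case of the
Cauchy--Schwarz inequality shows $\xi_j=\sqrt{a_j/a_0}\,\xi_0$ for $j\leq J$. Beyond
$J$ all $a_j$ are positive. So if $J<m$ we can choose each further $\xi_j$ linearly
independent of its predecessors, taking it almost parallel to $\xi_0$ when $j<m$.
Thus $k(b)=d-J$ if $J<m$, and $k(b)=1$ if $J=m$. Nearby points cannot have a larger
$J$. By Thm.~\ref{thm:point}, $\rho^*$ is continuous on $\Omega$.

{\em Lower bounds.} The fiber of $\alpha=0\in\Omega$ is a single pure state $\rho_0$,
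with $\xi_j=0$ for $j\geq1$. At $\beta=(\ep,0,\ldots,0)$ we have
$a_j\asymp\ep^{2^{1-j}}$ for $1\leq j\leq m$. Take $\xi_j=\sqrt{a_j/a_0}\,\xi_0$ for
$j\leq m$ and $\xi_j=0$ for $j>m$. This defines a pure state $\sigma\in\Phi(\beta)$
with
\[
e_0^*(\sigma-\rho_0)e_m=\sqrt{a_0a_m}\asymp\ep^{\gamma/2}.
\]
So Thm.~\ref{thm:main}(1) is optimal.

Turning $\xi_m$ perpendicular to $\xi_0$ gives a state in $\Phi(\beta)$ with non-zero
eigenvalues $a_m$ and $1-a_m$. Hence
\[
S(\rho^*(\beta))-S(\rho^*(\alpha))\gtrsim\ep^\gamma\log(1/\ep),
\]
and (3) is optimal. So is (4), since a bound of smaller order in (4) would improve
(3) by the proof in Sec.~\ref{sec:uniform}.

Let $1-\nu$ be the largest eigenvalue of $\rho^*(\beta)$. Then
$S(\rho^*(\beta))\lesssim\nu\log(1/\nu)$, which forces $\nu\gtrsim\ep^\gamma$. Thus
\[
h(\rho^*(\beta),\rho_0)^2\geq\la\id-\rho_0,\rho^*(\beta)\ra\geq\nu\gtrsim\ep^\gamma,
\]
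and (2) is optimal. As $\alpha$ is fixed, the example also shows that the exponent
$2^{-m}$ cannot be improved at a single point.
\end{ex}

For $d=2^r$ the same lower bounds occur with $\Omega=L$.

\begin{ex}[Global continuity]
Consider $r$ qubits, so that $m=r$. Let $N_j$ and $X_j$ be the matrices
$|1\ra\la1|$ and $|0\ra\la1|+|1\ra\la0|$ acting on qubit $j$. Take $u_1=N_1$ and
$u_j=N_j-X_{j-1}$ for $j\geq2$. The expected values depend only on the tuple of
one-qubit marginals.

Let $\sigma$ be this tuple for $\rho^*(\alpha)$, and let $I$ be the set of indices
with $\sigma_j$ pure. Then $k(\alpha)\leq2^{r-|I|}$, and all states in $\Phi(\alpha)$
have the marginals $\sigma_j$ for $j\in I$. If $\beta\to\alpha$, then along a
subsequence the marginals $\tau(\beta)$ of $\rho^*(\beta)$ converge to the marginals
$\tau$ of a state in $\Phi(\alpha)$. The tuple $\tau(\beta)-\tau+\sigma$ has the
entries $\tau_j(\beta)$ for $j\in I$, and its other entries are eventually positive
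definite. Its tensor product lies in $\Phi(\beta)$, so $k(\beta)\geq2^{r-|I|}$. By
Thm.~\ref{thm:point}, $\rho^*$ is continuous on $L$.

The fiber of $0$ is a single pure state. The fiber of $(\ep,0,\ldots,0)$ contains a
pure product state with $\la N_j\ra\asymp\ep^{2^{1-j}}$ and
$\la X_j\ra\asymp\ep^{2^{-j}}$. It also contains the state obtained by deleting the
off-diagonal entries of the last factor. The lower bounds follow as in
Exa.~\ref{ex:chain}.
\end{ex}

We close with the norm distance.

\begin{rem}
By Thm.~\ref{thm:main}(2), $\rho^*$ itself is locally H\"older continuous on $\Omega$
with exponent $2^{-m}$. In Exa.~\ref{ex:chain} we have
$\|\rho^*(\beta)-\rho_0\|\geq\nu\gtrsim\ep^\gamma$, so the best exponent in the norm
is at most $2^{1-m}$. Its exact value is left open.

If priors are admitted, the pointwise exponent $2^{-m}$ from
Rem.~\ref{rem:prior}(1) is optimal in the norm too. Take $a=e_0e_m^*+e_me_0^*$ in
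Exa.~\ref{ex:chain}. Comparison with $\sigma$ gives
$S(\rho_a^*(\beta))+\la a,\rho_a^*(\beta)\ra\gtrsim\ep^{\gamma/2}$. The entropy term
is $O(\ep^\gamma\log(1/\ep))$ by Thm.~\ref{thm:main}(3), and $\la a,\rho_0\ra=0$.
Hence $\|\rho_a^*(\beta)-\rho_a^*(\alpha)\|\gtrsim\ep^{2^{-m}}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BW} J.\,M.~Borwein, H.~Wolkowicz (1981)
{\em Regularizing the abstract convex program},
J Math Anal Appl 83 495--530

\bibitem{BR} A.~Br{\o}ndsted, R.\,T.~Rockafellar (1965)
{\em On the subdifferentiability of convex functions},
Proc Amer Math Soc 16 605--611

\bibitem{Chen} J.~Chen, Z.~Ji, C.-K.~Li, Y.-T.~Poon, Y.~Shen, N.~Yu, B.~Zeng,
D.~Zhou (2015)
{\em Discontinuity of maximum entropy inference and quantum phase transitions},
New J Phys 17 083019

\bibitem{DW} D.~Drusvyatskiy, H.~Wolkowicz (2017)
{\em The many faces of degeneracy in conic optimization},
arXiv:1706.03705

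\bibitem{Jaynes} E.\,T.~Jaynes (1957)
{\em Information theory and statistical mechanics},
Phys Rev 106 620--630 and 108 171--190

\bibitem{Kato} T.~Kato (1976)
{\em Perturbation Theory for Linear Operators}, 2nd Edition, Springer-Verlag

\bibitem{Lourenco} B.\,F.~Louren\c{c}o (2017)
{\em Amenable cones: error bounds without constraint qualifications},
arXiv:1712.06221

\bibitem{Moreau} J.-J.~Moreau (1962)
{\em D\'ecomposition orthogonale d'un espace hilbertien selon deux c\^ones
mutuellement polaires}, C R Acad Sci Paris 255 238--240

\bibitem{NLL} M.~Nishijima, G.~Li, B.\,F.~Louren\c{c}o (2026)
{\em Radial-type error bounds for semidefinite feasibility problems without strict
feasibility: qualitative estimates and asymptotic tightness},
arXiv:2608.09013

\bibitem{Rockafellar} R.\,T.~Rockafellar (1970)
{\em Convex Analysis}, Princeton University Press

\bibitem{RSSW} L.~Rodman, I.\,M.~Spitkovsky, A.~Szko{\l}a, S.~Weis (2016)
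{\em Continuity of the maximum-entropy inference: Convex geometry and numerical
ranges approach}, J Math Phys 57 015204; numbering as in arXiv:1502.02018

\bibitem{SW} I.\,M.~Spitkovsky, S.~Weis (2018)
{\em Signatures of quantum phase transitions from the boundary of the numerical
range}, J Math Phys 59 121901

\bibitem{SV} D.~Straszak, N.\,K.~Vishnoi (2017)
{\em Maximum entropy distributions: Bit complexity and stability},
arXiv:1711.02036

\bibitem{Sturm} J.\,F.~Sturm (2000)
{\em Error bounds for linear matrix inequalities},
SIAM J Optim 10 1228--1248

\bibitem{Tian} J.~Tian (2025)
{\em Stability of maximum-entropy inference in finite dimensions},
arXiv:2510.21095

\bibitem{Weis2014} S.~Weis (2014)
{\em Continuity of the maximum-entropy inference},
Commun Math Phys 330 1263--1292

\bibitem{Weis2016} S.~Weis (2016)
{\em Maximum-entropy inference and inverse continuity of the numerical range},
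Rep Math Phys 77 251--263

\bibitem{Weis2025} S.~Weis (2025)
{\em Matrix systems, algebras, and open maps}, arXiv:2502.01761

\bibitem{WK} S.~Weis, A.~Knauf (2012)
{\em Entropy distance: New quantum phenomena}, J Math Phys 53 102206

\bibitem{Wichmann} E.\,H.~Wichmann (1963)
{\em Density matrices arising from incomplete measurements},
J Math Phys 4 884--896

\end{thebibliography}
\end{document}
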